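\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ON}{\mathcal{O}_{\mathcal N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vext}{V_{\rm ext}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\nn}{\nonumber}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A pull-through proof of the Bogoliubov spectrum]{A pull-through proof of the Bogoliubov excitation spectrum for trapped Bose gases in the Gross--Pitaevskii regime}
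\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped bosons in $\R^3$ with an integrable repulsive pair potential $N^2V(N(x-y))$. We give a short proof of the theorem of Nam and Triay that the low-lying excitation energies are those predicted by Bogoliubov, under the same hypotheses and with a smaller error. The proof rests on one commutator estimate for explicit ladder operators. It uses no unitary renormalization of the Hamiltonian, and it needs the ground state energy only up to $\mathcal O(N^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

Bogoliubov \cite{Bog} predicted in 1947 that a weakly interacting Bose gas near its ground state behaves like a system of independent quasi-particles. For mean-field interactions this was proved by Seiringer \cite{Sei}, Grech--Seiringer \cite{GS} and Lewin--Nam--Serfaty--Solovej \cite{LNSS}. The Gross--Pitaevskii regime, where collisions are rare but strong, is much harder. It was treated on the torus by Boccato--Brennecke--Cenatiempo--Schlein \cite{BBCS}, and in a trap by Nam--Triay \cite{NT} and, independently, by Brennecke--Schlein--Schraven \cite{BSS}.

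The last three works conjugate the Hamiltonian with exponentials of quadratic and cubic operators. Shorter proofs on the torus are due to Hainzl--Schlein--Triay \cite{HST} and to Brooks \cite{Bro}, who obtains the lower bound from algebraic identities; see \cite{RT} for a recent account. All these arguments determine each eigenvalue, including the ground state energy, up to $o(1)$, and then take differences. In this paper we obtain the differences directly, in the full generality of \cite{NT}.

\subsection{Model}

Let $\gH=L^2(\R^3)$. On $\gH^N=\bigotimes_{\rm sym}^N\gH$ we take the Friedrichs extension of
\[
H_N=\sum_{i=1}^N\big(-\Delta_{x_i}+\Vext(x_i)\big)+\sum_{i<j}v(x_i-x_j),\qquad v(x)=N^2V(Nx).
\]
The hypotheses are those of \cite{NT}:
\begin{align}
&0\leq \Vext(x)\leq Ce^{C|x|},\qquad \Vext(x)\to\infty\ \text{ as }|x|\to\infty,\label{eq:Vext}\\
&0\leq V\in L^1(\R^3),\qquad V\text{ radial with compact support}.\label{eq:V}
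\end{align}
We write $\lambda_1(\cdot)\leq\lambda_2(\cdot)\leq\dots$ for eigenvalues counted with multiplicity, and we set
\[
H=H_N-\lambda_1(H_N)\geq0 .
\]

Let $0\leq f\leq1$ solve $-2\Delta f+Vf=0$ with $f\to1$ at infinity. The scattering length $\fa$ and the coupling constant $g$ are given by $g=8\pi\fa=\int Vf$. The Gross--Pitaevskii energy
\[
e_{\rm GP}=\inf_{\|u\|=1}\int_{\R^3}\Big(|\nabla u|^2+\Vext|u|^2+\frac g2|u|^4\Big)
\]
has a unique positive minimizer $\varphi$ \cite[Theorem 2.1]{LSY}, and
\begin{equation}\label{eq:GP}
D\varphi=0,\qquad D=-\Delta+\Vext+g\varphi^2-\mu,\qquad \mu=e_{\rm GP}+\frac g2\int\varphi^4 .
\end{equation}
Put $P=|\varphi\rangle\langle\varphi|$, $Q=1-P$ and $\gH_+=Q\gH$. Since $D$ has compact resolvent and $\varphi>0$, the operator $D$ is bounded below by a positive constant on $\gH_+$. The number of excited particles is $\cN=\sum_iQ_i$.

We take two facts about $H_N$ from the literature, both belonging to the leading order theory. The first is the variational bound of Lieb--Seiringer--Yngvason,
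\begin{equation}\label{eq:upper}
\lambda_1(H_N)\leq Ne_{\rm GP}+CN^{1/3}.
\end{equation}
This is \cite[Eq.~(3.1) and Theorem 3.1]{LSY} with $a=\fa/N$ and $\bar\rho=N\int\varphi^4$. The second is Bose--Einstein condensation (BEC) without a rate, due to Lieb--Seiringer \cite{LS06}, see also \cite[Theorem 1.1]{NRS}: for normalized $\Psi_N\in\gH^N$,
\begin{equation}\label{eq:BEC}
\langle\Psi_N,H\Psi_N\rangle=o(N)\quad\Longrightarrow\quad\langle\Psi_N,\cN\Psi_N\rangle=o(N).
\end{equation}
The proof in \cite{NT} also starts from \eqref{eq:BEC}.

\subsection{Main result}

On $\gH_+$ define
\[
K=Qg\varphi^2Q,\qquad E=\big(D^{1/2}(D+2K)D^{1/2}\big)^{1/2},
\]
where $E^2$ is understood as a quadratic form on $\Dom(D)$. We have $D^2\leq E^2\leq CD^2$. Hence $\gH_+$ has an orthonormal basis $(u_k)_{k\geq 1}$ of real eigenfunctions of $E$, with eigenvalues $0<e_1\leq e_2\leq\dots\to\infty$. Let $0=\nu_1<\nu_2\leq\dots$ list, with multiplicity, the finite sums $\sum_kn_ke_k$ with $n_k\in\{0,1,2,\dots\}$.

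\begin{theorem}[Excitation spectrum]\label{thm:main}
Assume \eqref{eq:Vext} and \eqref{eq:V}. There are constants $C$ and $N_0$ such that for $N\geq N_0$, $1\leq\Lambda\leq N^{1/7}$ and every $L$ with $\min\{\lambda_L(H),\nu_L\}\leq\Lambda$,
\[
\big|\lambda_L(H_N)-\lambda_1(H_N)-\nu_L\big|\leq C\Lambda^2N^{-1/6}\log N .
\]
In particular, for $\Lambda\in[1,N^{1/16}]$ the eigenvalues of $H_N-\lambda_1(H_N)$ below $\Lambda$ are, with multiplicity, the numbers
\[
\sum_{k\geq1}n_ke_k+\mathcal O(\Lambda N^{-1/16}).
\]
\end{theorem}

Two remarks are in order.
\begin{itemize}
\item The last assertion is \cite[Theorem 1]{NT}. It follows from the first one because $\frac16-\frac1{16}>\frac1{16}$. No result of \cite{NT} is used below.
\medskip
\item The arguments of \cite{NT,BSS} also give $\lambda_1(H_N)$ up to $o(1)$, and they involve the optimal rate of BEC. Neither statement is part of Theorem \ref{thm:main}, and we neither use nor prove them.
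\end{itemize}

\subsection{Bogoliubov's approximation}\label{sec:bog}

We will deduce Theorem \ref{thm:main} from a comparison of resolvents, which we now formulate.

\medskip\noindent{\bf Fock space formalism.}
Let $a(u),a^*(u)$ and $a_x,a_x^*$ be the usual annihilation and creation operators on the bosonic Fock space $\cF(\gH)$, and let $\dd\Gamma$ denote second quantization. Thus $\cN=\dd\Gamma(Q)$. We write $a_0=a(\varphi)$ and $q_x=a_x-\varphi(x)a_0$.

The unitary map $\sum_j\varphi^{\otimes(N-j)}\otimes_s\psi_j\mapsto(\psi_j)_{j=0}^N$ of \cite{LNSS} identifies $\gH^N$ with the subspace $\{\cN\leq N\}$ of $\cF_+=\cF(\gH_+)$. We always make this identification, and we extend bounded operators from $\gH^N$ to $\cF_+$ by zero. If $a_+(u)$ denotes the annihilation operator on $\cF_+$, then
\begin{equation}\label{eq:c}
c(u):=N^{-1/2}a_0^*a(u)=(1-\cN/N)_+^{1/2}\,a_+(u),\qquad u\in\gH_+ .
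\end{equation}

\medskip\noindent{\bf Quasi-particles.}
Since $D\leq E\leq CD$, the operator $S=D^{1/2}E^{-1/2}$ is bounded on $\gH_+$ with bounded inverse. As in \cite{GS}, put
\[
\gamma=\tfrac12\big((S^*)^{-1}+S\big),\qquad\sigma=\tfrac12\big((S^*)^{-1}-S\big),\qquad\gamma_k=\gamma u_k,\qquad\sigma_k=\sigma u_k .
\]
The quasi-particle annihilation operators and the Bogoliubov Hamiltonian on $\cF_+$ are
\[
b_k=a_+(\gamma_k)+a_+^*(\sigma_k),\qquad \bH=\sum_ke_kb_k^*b_k .
\]
The operator $\bH$ is unitarily equivalent to $\dd\Gamma(E)$ (see Section \ref{sec:coeff}), so $\lambda_L(\bH)=\nu_L$.

\begin{theorem}[Norm resolvent convergence]\label{thm:res}
Assume \eqref{eq:Vext} and \eqref{eq:V}. For $N$ large we have, on $\cF_+$,
\[
\big\|(H+1)^{-1}-(\bH+1)^{-1}\big\|\leq CN^{-1/6}\log N .
\]
\end{theorem}

\subsection{Proof strategy}

Formally, $\bH$ is determined up to an additive constant by the relations $[b_k,\bH]=e_kb_k$. We show that $H$ nearly satisfies these relations. The constant, which is the expensive quantity in the Gross--Pitaevskii regime, never has to be computed.

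\medskip\noindent{\bf The pair defect.}
With $f_N=f(N\cdot)$, define
\begin{equation}\label{eq:theta}
\theta_{xy}=a_xa_y-f_N(x-y)\varphi(x)\varphi(y)a_0^2,\qquad \cQ=\frac12\iint v(x-y)\,\theta_{xy}^*\theta_{xy}\,\dd x\,\dd y .
\end{equation}
The operator $\theta_{xy}$ measures how far a colliding pair is from a condensate pair in the zero-energy scattering state. Expanding two squares and using \eqref{eq:upper}, we find $\cQ\leq C(H+\cN+N^{1/3})$.

\medskip\noindent{\bf The ladder operators.}
We add an explicit pair term to \eqref{eq:c}. It is small in norm, but its commutator with $H$ turns $\int V$ into $g$. This gives operators $B_k\approx b_k$ for which $[B_k,H]-e_kB_k$ is roughly of size $N^{-1/2}(\cN+\cQ+1)$. This is the main computation of the paper.

\medskip\noindent{\bf The pull-through formula.}
The commutator estimate is used twice. Applied to the ground state of $H-t\cN$ for a small $t>0$, it improves \eqref{eq:BEC} to $\cN\leq C(H+N^{1/3})$. Applied between resolvents, it then gives
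\[
b_k(H+z)^{-1}\approx(H+z+e_k)^{-1}b_k .
\]
The same formula is exact for $\bH$. Testing the two formulas on an extremal eigenvector of $(H+z)^{-1}-(\bH+z)^{-1}$, we bound this difference at $z$ by its size at points $z'\geq z+e_1$. For large $z$ it is trivially small, and Theorem \ref{thm:res} follows by iteration.

\medskip
{\em Comparison to the literature.}
The closest work is that of Brooks \cite{Bro}, where polynomial corrections of the annihilation operators replace operator exponentials; this idea was developed in \cite{BBCO,BK}. In \cite{Bro} the corrected operators serve to write the Hamiltonian on the torus as a sum of squares with precision $o(1)$, and matching trial states are needed for the upper bounds. Here they enter only through a commutator. We construct no trial states, and both bounds on all eigenvalues come from one norm estimate. There are also no cut-offs in momentum or in the number of excitations.

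Several other ingredients are borrowed. Completing a square in the interaction is an idea of Brietzke--Fournais--Solovej \cite{BFS}, and $\cQ$ is the square used for traps by Nam--Napi\'orkowski--Ricaud--Triay \cite{NNRT}. Our lower bound \eqref{eq:garding} is a variant of the bounds in \cite{NNRT,Bro}. The operators \eqref{eq:c} appear in \cite{LSo,Sei,GS}. The truncation of the scattering solution, and the use of symmetry to weaken the singularity of its gradient, follow \cite{NT}. Moments of $\cN$ are controlled by commutators in \cite{BBCS}, and \eqref{eq:BEC} is used to start a quantitative argument in \cite{BBCS2}. Pull-through formulas are a standard tool in quantum field theory for bounding boson numbers and ground state multiplicities, see for instance \cite{BaFS,Hir}. We are not aware of an earlier use of them for the present problem.

\medskip\noindent{\bf Organization of the paper.}
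Section \ref{sec:pre} contains one- and two-body estimates. The pair defect is bounded in Section \ref{sec:defect} and the commutator in Section \ref{sec:ladder}. Section \ref{sec:BEC} gives the rate of condensation, and Section \ref{sec:spec} proves both theorems.

\section{Preliminaries}\label{sec:pre}

Throughout, $N$ is large and $C$ depends only on $V$ and $\Vext$. A norm without subscript is a Hilbert space norm or an operator norm. Functions inserted in creation and annihilation operators are real. In two-body expressions, $v$, $f_N$ and the functions $w$, $\varepsilon$ below are evaluated at $x-y$.

\subsection{Gross--Pitaevskii theory}

By \cite[Lemma A.5]{LSY}, $\varphi(x)\leq C_te^{-t|x|}$ for every $t>0$. Together with \eqref{eq:Vext} and \eqref{eq:GP}, this gives $\Delta\varphi\in L^2\cap L^\infty$. Hence $\varphi\in H^2$ and $\nabla\varphi=\nabla(1-\Delta)^{-1}(\varphi-\Delta\varphi)\in L^\infty$. Fix a weight $\rho(x)=\exp(-\tau\sqrt{1+|x|^2})$ with $\tau>0$ so large that $\rho\Vext$ is bounded. Then
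\begin{equation}\label{eq:rho}
\varphi(y)\leq C\rho(x)\qquad\text{for }|x-y|\leq1 .
\end{equation}
We write $\|u\|_D=\|(D+1)u\|$.

\begin{lemma}[Regularity]\label{lem:reg}
We have $\|e^{-tD}\|_{L^2\to L^\infty}\leq C(1+t^{-3/4})$ for $t>0$, and
\[
\|u\|_{L^\infty}+\|\nabla u\|+\|\rho\nabla^2u\|+\|\varphi u\|_{H^2}\leq C\|u\|_D,\qquad u\in\Dom(D).
\]
\end{lemma}

\begin{proof}
Trotter's formula gives $|e^{-tD}u|\leq e^{\mu t}e^{t\Delta}|u|$. This proves the first bound for $t\leq1$, and $D\geq0$ extends it to $t>1$. Integrating against $e^{-t}\dd t$ bounds $\|u\|_{L^\infty}$, and $-\Delta\leq D+\mu$ bounds $\|\nabla u\|$. For $h\in\{\rho,\varphi\}$ we have
\[
\Delta(hu)=h(\Vext+g\varphi^2-\mu)u-hDu+2\nabla h\cdot\nabla u+u\Delta h,
\]
where $h$, $h\Vext$, $\nabla h$ and $\Delta h$ are bounded. Thus $\|hu\|_{H^2}\leq C\|u\|_D$. Since $\nabla^2\rho$ is bounded, the estimate of $\rho\nabla^2u$ follows.
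\end{proof}

Recall also that a bounded operator $X:\gH_+\to L^\infty$ satisfies, by duality,
\begin{equation}\label{eq:carleman}
\sum_k|(Xu_k)(x)|^2\leq\|X\|_{L^2\to L^\infty}^2\quad\text{for a.e. }x,\qquad\text{and hence}\qquad\|\rho X\|_\HS\leq C\|X\|_{L^2\to L^\infty}.
\end{equation}

\subsection{Truncated scattering solution}

We have $1-f=(8\pi|x|)^{-1}*(Vf)$ and $\nabla f\in L^2$, see \cite[Appendix C]{LSSY}. Newton's theorem gives $1-f\leq\fa/|x|$ and $|\nabla f|\leq\fa/|x|^2$. Fix a smooth radial $0\leq\chi\leq1$ which equals $1$ for $|x|\leq1/2$ and $0$ for $|x|\geq1$, and put $w=\chi(1-f_N)\in H^1\cap L^\infty$. Then $v(f_N+w)=v$ and
\begin{equation}\label{eq:w}
-2\Delta w=vf_N+\varepsilon,\qquad \|\varepsilon\|+\|w\|+\|\nabla w\|_{L^1}\leq\frac CN,\qquad|\nabla w(x)|\leq\frac{C\,\mathbf 1_{|x|\leq1}}{N|x|^2},
\end{equation}
where $\varepsilon$ collects the terms with derivatives of $\chi$.

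The function $W=Nvf_N\geq0$ has integral $g$ and is supported in $\{|x|\leq C/N\}$. Let $K_N$ be the operator with kernel $\varphi(x)W(x-y)\varphi(y)$. From $|\nabla\varphi^2|\leq C\varphi$ and \eqref{eq:rho} we get
\begin{equation}\label{eq:W}
|W*\varphi^2-g\varphi^2|\leq \frac{C\rho}N,\qquad\|K_N\varphi-g\varphi^3\|\leq\frac CN,\qquad\|K_Nu\|\leq C\|\rho u\| .
\end{equation}
With $p=-i\nabla$ we have $K_N-g\varphi^2=\varphi(\widehat W(p)-g)\varphi$, where $|\widehat W(p)-g|\leq C\min\{1,|p|/N\}$. Lemma \ref{lem:reg} therefore gives
\begin{equation}\label{eq:KN}
\|(K_N-g\varphi^2)(D+1)^{-1}\|_\HS\leq C\big\|\varphi\,(\widehat W(p)-g)(1+p^2)^{-1}\big\|_\HS\leq CN^{-1/2}.
\end{equation}
We will measure one-body errors in the norm
\[
\|u\|_*=\|\rho u\|+N^{1/2}\|(K_N-g\varphi^2)u\| .
\]

On $\gH\otimes\gH$ let $\Pi=1-Q^{\otimes2}=P_y+P_xQ_y$. Since $\|v*\varphi^2\|_{L^\infty}\leq C/N$,
\begin{equation}\label{eq:vP}
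\|v^{1/2}P_x\|+\|v^{1/2}\Pi\|\leq CN^{-1/2}.
\end{equation}
For $u\in\gH$ we define
\[
\zeta_u=\tfrac12(u\otimes\varphi+\varphi\otimes u),\qquad\eta_u=Q^{\otimes2}(w\zeta_u),\qquad m_u(x)=|u(x)|+N\|\eta_u(x,\cdot)\| .
\]

\begin{lemma}[Properties of the pair functions]\label{lem:pair}
For $u\in\gH$ and every bounded $X:\gH_+\to L^2\cap L^\infty$,
\begin{equation}\label{eq:eta}
\|\eta_u\|\leq\|w\zeta_u\|\leq\frac CN\|\rho u\|,\qquad\sum_km_{Xu_k}(x)^2\leq C\|X\|^2_{L^2\to L^\infty}.
\end{equation}
For $u\in\Dom(D)$ we have, in the sense of distributions,
\begin{equation}\label{eq:xi}
(D_x+D_y)(w\zeta_u)=vf_N\zeta_u+\xi_u,\qquad\|\xi_u\|\leq\frac CN\|u\|_D .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:rho} and \eqref{eq:w}. Next, $\|\eta_u(x,\cdot)\|\leq\|(w\zeta_u)(x,\cdot)\|+\varphi(x)\|w\zeta_u\|$, so that
\[
m_u^2\leq C\big(u^2+N^2w^2*u^2+\|\rho u\|^2\big).
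\]
The second bound now follows from \eqref{eq:carleman}. By \eqref{eq:w} and $D\varphi=0$, the identity in \eqref{eq:xi} holds with
\[
\xi_u=\varepsilon\zeta_u+w\zeta_{Du}-2\nabla w\cdot(\nabla_x-\nabla_y)\zeta_u .
\]
The first two terms have norm at most $C\|u\|_D/N$. At $x=y+s$, the function $2(\nabla_x-\nabla_y)\zeta_u$ equals
\[
F_s(y)=\nabla u(y+s)\varphi(y)-u(y+s)\nabla\varphi(y)+\nabla\varphi(y+s)u(y)-\varphi(y+s)\nabla u(y).
\]
Note that $F_0=0$. For $|s|\leq1$, \eqref{eq:rho} and Lemma \ref{lem:reg} give
\[
\|\nabla_sF_s\|\leq C\big(\|\rho\nabla^2u\|+\|\nabla\varphi\|_{L^\infty}\|\nabla u\|+\|\varphi\|_{H^2}\|u\|_{L^\infty}\big)\leq C\|u\|_D .
\]
Hence $\|F_s\|\leq C|s|\|u\|_D$. We conclude with $\int|s|^2|\nabla w(s)|^2\dd s\leq CN^{-2}$.
\end{proof}

\subsection{Bogoliubov coefficients}\label{sec:coeff}

\begin{lemma}[Properties of $\gamma$ and $\sigma$]\label{lem:coeff}
The functions $\gamma_k,\sigma_k$ are real, lie in $\Dom(D)$, and satisfy
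\begin{equation}\label{eq:BdG}
(D+K)\gamma_k-K\sigma_k=e_k\gamma_k,\qquad K\gamma_k-(D+K)\sigma_k=e_k\sigma_k .
\end{equation}
The operator $D\gamma E^{-1}$ is bounded, while $\sigma$ and $D\sigma E^{-1}$ are Hilbert--Schmidt. Moreover,
\begin{equation}\label{eq:sums}
\sum_k\frac{\|\gamma_k\|_*^2+\|\sigma_k\|_*^2}{e_k^2}\leq C,\qquad\sum_k\Big(\frac{m_{\gamma_k}(x)^2}{e_k^2}+m_{\sigma_k}(x)^2\Big)\leq C\quad\text{for a.e. }x .
\end{equation}
\end{lemma}

\begin{proof}
We have $\gamma_k+\sigma_k=e_k^{1/2}D^{-1/2}u_k$ and $\gamma_k-\sigma_k=Su_k=e_k^{-1/2}D^{1/2}u_k$. Therefore
\[
D(\gamma_k+\sigma_k)=e_k(\gamma_k-\sigma_k),\qquad(D+2K)(\gamma_k-\sigma_k)=e_k(\gamma_k+\sigma_k),
\]
the second identity being the weak form of $E^2u_k=e_k^2u_k$. This gives \eqref{eq:BdG}, which we rewrite as
\[
D\gamma E^{-1}=\gamma-KSE^{-1},\qquad D\sigma E^{-1}=KSE^{-1}-\sigma .
\]
Both right sides are bounded, hence so is $DSE^{-1}$. By Lemma \ref{lem:reg} and \eqref{eq:carleman}, $KD^{-1}$ is Hilbert--Schmidt, and thus so is $KSE^{-1}$. From $\sigma_k=(D+e_k)^{-1}KSu_k$ we get $\|\sigma_k\|\leq\|KSE^{-1}u_k\|$. So $\sigma$ and $D\sigma E^{-1}$ are Hilbert--Schmidt.

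The same formula for $\sigma_k$ gives $\sigma=\int_0^\infty e^{-tD}KSe^{-tE}\dd t$. By Lemma \ref{lem:reg}, both $\sigma$ and $\gamma E^{-1}$ are bounded from $L^2$ to $L^\infty$. Now \eqref{eq:sums} follows from \eqref{eq:carleman}, \eqref{eq:KN} and \eqref{eq:eta}.
\end{proof}

By definition, $\gamma^*\gamma-\sigma^*\sigma=\gamma\gamma^*-\sigma\sigma^*=1$, $\gamma^*\sigma=\sigma^*\gamma$ and $\gamma\sigma^*=\sigma\gamma^*$. For real bounded operators with these relations and with $\sigma$ Hilbert--Schmidt, Shale's theorem \cite{Sha} (see also \cite{NNS}) provides a unitary $T$ on $\cF_+$ such that $b_k=Ta_+(u_k)T^*$. It is standard that $T$ and $T^*$ act boundedly on $\Dom(\cN^{1/2})$. Thus $\bH=T\dd\Gamma(E)T^*$. Let $\Omega$ be its normalized ground state. Since $\sum_kb_k^*b_k=T\cN T^*$, every normalized $\psi\in\Dom(\cN^{1/2})$ satisfies
\begin{equation}\label{eq:Nb}
1-|\langle\Omega,\psi\rangle|^2\leq\sum_k\|b_k\psi\|^2<\infty,\qquad\langle\psi,\cN\psi\rangle\leq C\sum_k\|b_k\psi\|^2+C .
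\end{equation}
The operator $T$ does not depend on $N$ and will not be applied to $H$.

\subsection{Fock space estimates}

On $\cF(\gH)$ we set
\[
A(F)=\iint F(x,y)a_xa_y,\qquad\cV=\frac12\iint v\,a_x^*a_y^*a_xa_y,\qquad\cH=\dd\Gamma(D)+\cV-\dd\Gamma(g\varphi^2).
\]
Then $\cH=H_N-\mu N$ on $\gH^N$. Only sectors with $N-j$ particles, $0\leq j\leq3$, will occur. There $\|a(u)\|\leq N^{1/2}\|u\|$ and $a_0^*a_0=N-j-\cN$.

For bounded real operators $X:\gH_+\to\gH_+$ and $Y:\gH_+\to\gH_+\otimes\gH_+$ we have
\begin{equation}\label{eq:bessel}
\begin{aligned}
\sum_k\|a(Xu_k)\Psi\|^2&\leq\|X\|^2\|\cN^{1/2}\Psi\|^2,&\quad\sum_k\|a^*(Xu_k)\Psi\|^2&\leq\|X\|_\HS^2\|(\cN+1)^{1/2}\Psi\|^2,\\
\sum_k\|A(Yu_k)\Psi\|^2&\leq\|Y\|^2\|\cN\Psi\|^2,&\sum_k\|A(Yu_k)^*\Psi\|^2&\leq\|Y\|_\HS^2\|(\cN+2)\Psi\|^2 .
\end{aligned}
\end{equation}
Indeed, the sums on the left are the traces of $XX^*$ and $YY^*$ against the one- and two-body density matrices of $\Psi$. The bounds on the right hold term by term.

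We write $\ON(t)$ for a sum of boundedly many operators $X$, each of which shifts $\cN$ by a fixed integer in $[-2,2]$ and satisfies $\|X\Psi\|\leq Ct\|(\cN+1)\Psi\|$. The adjoint of such a sum is again $\ON(t)$, and its real part lies between $\pm Ct(\cN+1)$.

All identities involving $\cH$ are meant as quadratic forms. In each sector the form domain consists of the $H^1$ functions with finite potential energy, and $C_c^\infty$ is a form core \cite{Sim}. By \eqref{eq:vP}, this domain is preserved by the projections $P_i$, hence by functions of $\cN$. If $u\in\Dom(D)$, then $\eta_u$ belongs to the two-body form domain and $m_u$ is bounded. It follows that $a(u)$, $A(\eta_u)$ and their adjoints preserve the form domain as well (see \eqref{eq:ccr} below). On this domain $A(F)$ is defined for every $F$ in the dual of the two-body form domain, such as $F=v\zeta_u$. The identity \eqref{eq:xi} holds in this dual space, on which $\Pi$ acts by duality.

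Finally, $A(F)$ depends only on the symmetric part of $F$. Applying $\Pi=P_y+P_xQ_y$ to the function $W(x-y)u(x)\varphi(y)$, we find
\begin{equation}\label{eq:APi}
A(\Pi vf_N\zeta_u)=N^{-1}a_0\,a\big((W*\varphi^2)u+QK_Nu\big).
\end{equation}

\section{The pair defect}\label{sec:defect}

Recall $\theta_{xy}$ and $\cQ$ from \eqref{eq:theta}. We set
\[
M=N^{1/3},\qquad\fn=(\cN+M)^{1/2},
\]
and for $j=1,2$ we define the norms
\[
\|\Psi\|_{(j)}^2=\|(\cN+1)^{j/2}\Psi\|^2+\iint v\,\|(\cN+1)^{(j-1)/2}\theta_{xy}\Psi\|^2\,\dd x\,\dd y .
\]

\begin{lemma}\label{lem:defect}
On $\gH^N$ we have
\begin{align}
\|\Psi\|_{(1)}^2&\leq C\langle\Psi,(H+\fn^2)\Psi\rangle,\label{eq:norm1}\\
\pm[\fn,[\fn,H]]&\leq CM^{-1}(H+N)\leq C(H+M)^2,\label{eq:double}\\
\|\Psi\|_{(2)}&\leq C\big(\|H\Psi\|+\|\fn^2\Psi\|\big).\label{eq:norm2}
\end{align}
\end{lemma}

We will combine \eqref{eq:double} with the identity
\begin{equation}\label{eq:IMS}
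\fn H\fn=\re(\fn^2H)-\tfrac12[\fn,[\fn,H]] .
\end{equation}

\subsection{Estimating $\cQ$}

\begin{proof}[Proof of \eqref{eq:norm1}]
In view of \eqref{eq:upper}, it suffices to show that
\begin{equation}\label{eq:garding}
H_N\geq Ne_{\rm GP}+\cQ-C(\cN+1).
\end{equation}
Write $\zeta=\varphi\otimes\varphi$ and $\eta=\eta_\varphi$. Expanding the square in \eqref{eq:theta} gives
\begin{equation}\label{eq:sq1}
\cV=\cQ+\re\,a_0^{*2}A(vf_N\zeta)-\tfrac12\langle\zeta,vf_N^2\zeta\rangle\,a_0^{*2}a_0^2 .
\end{equation}
Next, regard $\eta$ as an integral operator, and let $(h_i)$ be a real orthonormal basis of $\gH_+$ with $Dh_i=t_ih_i$. With the notation $|X|^2=X^*X$,
\begin{align*}
0&\leq\sum_it_i\big|a(h_i)+a^*(\eta h_i)a_0^2\big|^2\\
&=\dd\Gamma(D)+\re\,a_0^{*2}A\big((D_x+D_y)\eta\big)+a_0^{*2}a_0^2\big(\tr(\eta D\eta)+\dd\Gamma(\eta D\eta)\big).
\end{align*}
Since $\|D^{1/2}(\varphi h)\|=\|\varphi\nabla h\|$ for $h\in H^1$, we have $\|D^{1/2}\eta\|\leq C\|\nabla w\|_{L^1}\leq C/N$ in operator norm. So the term with $\dd\Gamma(\eta D\eta)$ is at most $C\cN$. By \eqref{eq:xi}, $(D_x+D_y)\eta=Q^{\otimes2}(vf_N\zeta+\xi_\varphi)$, and $a_0^{*2}A(Q^{\otimes2}\xi_\varphi)=\ON(1)$. Using $\eta=w\zeta-\Pi w\zeta$, \eqref{eq:vP} and \eqref{eq:eta}, we also get
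\[
\tr(\eta D\eta)=\tfrac12\langle\eta,vf_N\zeta+\xi_\varphi\rangle=\tfrac12\langle\zeta,vf_Nw\zeta\rangle+\mathcal O(N^{-2}).
\]
Thus
\begin{equation}\label{eq:sq2}
\dd\Gamma(D)\geq-\re\,a_0^{*2}A(Q^{\otimes2}vf_N\zeta)-\tfrac12\langle\zeta,vf_Nw\zeta\rangle\,a_0^{*2}a_0^2-C(\cN+1).
\end{equation}
We add \eqref{eq:sq1} and \eqref{eq:sq2}. With $v(f_N+w)=v$, $a_0^{*2}a_0^2\leq N^2$ and \eqref{eq:W}, this yields
\[
\dd\Gamma(D)+\cV\geq\cQ+\re\,a_0^{*2}A(\Pi vf_N\zeta)-\frac{Ng}2\int\varphi^4-C(\cN+1).
\]
By \eqref{eq:APi} and \eqref{eq:W},
\[
\re\,a_0^{*2}A(\Pi vf_N\zeta)=\re\,a_0^*\,a\big((1+Q)g\varphi^3\big)+\ON(1)=\dd\Gamma(g\varphi^2-K)+\ON(1).
\]
Since $\dd\Gamma(K)\leq C\cN$, we obtain $\cH\geq\cQ-\frac{Ng}2\int\varphi^4-C(\cN+1)$. By \eqref{eq:GP} this is \eqref{eq:garding}.
\end{proof}

\subsection{Conclusion of Lemma \ref{lem:defect}}

\begin{proof}[Proof of \eqref{eq:double} and \eqref{eq:norm2}]
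On $L^2(\R^{3N})$, without symmetry, consider the norm
\[
\|\Psi\|_v^2=\|\Psi\|^2+N\|v_{12}^{1/2}\Psi\|^2,\qquad v_{12}=v(x_1-x_2).
\]
For symmetric $\Psi$ we have $N\|\Psi\|_v^2\leq C\langle\Psi,(H+N)\Psi\rangle$, because $\cV\leq H_N\leq H+CN$. Let $\fn'=(\sum_{i\geq3}Q_i+M)^{1/2}$. Then
\[
\fn-\fn'=\sum_{j=1}^2\mathbf 1(Q_1+Q_2=j)\big(\sqrt{\fn'^2+j}-\fn'\big).
\]
The first factor is uniformly bounded in $\|\cdot\|_v$ by \eqref{eq:vP}. The second acts only on $x_3,\dots,x_N$ and has norm at most $M^{-1/2}$. Hence
\begin{equation}\label{eq:nn}
\|(\fn-\fn')\Psi\|_v\leq CM^{-1/2}\|\Psi\|_v .
\end{equation}

Now $\fn$ commutes with $\dd\Gamma(D)$. Between symmetric functions, $\cV-\dd\Gamma(g\varphi^2)$ coincides with $\frac N2Z$, where $Z=(N-1)v_{12}-2g\varphi(x_1)^2$ is a uniformly bounded form with respect to $\|\cdot\|_v$. Since $\fn'$ commutes with $Z$ and with $\fn$, we have $[\fn,[\fn,Z]]=[\fn-\fn',[\fn-\fn',Z]]$. So \eqref{eq:nn} gives the first inequality in \eqref{eq:double}. The second holds because $N=M^3$.

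For \eqref{eq:norm2}, note that $\theta_{x_1x_2}$ acts on $\gH^N$ as $\sqrt{N(N-1)}\,(1-f_N(x_1-x_2)P_1P_2)$. Writing $\fn'=\fn-(\fn-\fn')$ and using \eqref{eq:vP}, we get
\[
\iint v\,\|(\cN+1)^{1/2}\theta_{xy}\Psi\|^2\leq N^2\|v_{12}^{1/2}(1-f_NP_1P_2)\fn'\Psi\|^2\leq C\|\fn\Psi\|_{(1)}^2+CN\|(\fn-\fn')\Psi\|_v^2 .
\]
We apply \eqref{eq:norm1} to $\fn\Psi$, and then \eqref{eq:IMS}, \eqref{eq:double} and \eqref{eq:nn}. The result is
\[
\|\Psi\|_{(2)}^2\leq C\|\fn^2\Psi\|\,\|H\Psi\|+C\|\fn^2\Psi\|^2+C\|(H+M)\Psi\|^2 .
\]
This implies \eqref{eq:norm2}, since $M\leq\fn^2$.
\end{proof}

\section{The ladder operators}\label{sec:ladder}

For real $u\in\gH_+\cap\Dom(D)$ we define, on $\gH^N$,
\[
\widetilde c(u)=c(u)-d(\eta_u),\qquad d(F)=N^{-1/2}a_0^{*2}A(F).
\]
The ladder operators and their remainders are
\[
B_k=\widetilde c(\gamma_k)+\widetilde c(\sigma_k)^*,\qquad R_k=[B_k,H]-e_kB_k .
\]

\begin{lemma}\label{lem:ladder}
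On $\cF_+$ we have
\begin{align}
\sum_k\|(B_k-b_k)\Psi\|^2&\leq CN^{-1}\|(\cN+1)\Psi\|^2,\label{eq:Bb1}\\
\sum_k\|(\cN+1)^{-1}(B_k-b_k)\Psi\|^2&\leq CN^{-1}\|\Psi\|^2,\label{eq:Bb2}\\
\sum_k\|[B_k,\cN]\Psi\|^2&\leq C\|(\cN+1)^{1/2}\Psi\|^2 .\label{eq:BN}
\end{align}
Moreover, for all $\Psi,\Phi_1,\Phi_2,\dots$ in the form domain of $H$,
\begin{equation}\label{eq:main}
\sum_k|\langle\Phi_k,R_k\Psi\rangle|\leq\frac C{\sqrt N}\bigg\{\Big(\sum_ke_k^2\|\Phi_k\|^2\Big)^{1/2}\|\Psi\|_{(2)}+\Big(\sum_k\|\Phi_k\|_{(1)}^2\Big)^{1/2}\|\Psi\|_{(1)}\bigg\}.
\end{equation}
\end{lemma}

The lemma is proved in the next three subsections.

\subsection{Estimating $B_k-b_k$}

By \eqref{eq:bessel}, for a real bounded $Y:\gH_+\to\gH_+\otimes\gH_+$,
\begin{equation}\label{eq:d}
\sum_k\|d(Yu_k)\Psi\|^2\leq N\|Y\|^2\|\cN\Psi\|^2,\qquad\sum_k\|d(Yu_k)^*\Psi\|^2\leq N\|Y\|_\HS^2\|(\cN+2)\Psi\|^2 .
\end{equation}
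Since $\gamma$ is bounded and $\sigma$ is Hilbert--Schmidt, \eqref{eq:eta} gives
\begin{equation}\label{eq:deta}
\sum_k\big(\|d(\eta_{\gamma_k})\Psi\|^2+\|d(\eta_{\sigma_k})^*\Psi\|^2\big)\leq CN^{-1}\|(\cN+1)\Psi\|^2 .
\end{equation}
Let $\vartheta=1-(1-\cN/N)_+^{1/2}$, so that $0\leq\vartheta\leq(\cN/N)^{1/2}$. By \eqref{eq:c},
\[
b_k-B_k=\vartheta\,a_+(\gamma_k)+a_+^*(\sigma_k)\,\vartheta+d(\eta_{\gamma_k})+d(\eta_{\sigma_k})^* .
\]
Each of the four terms satisfies \eqref{eq:Bb1}, by \eqref{eq:bessel} and \eqref{eq:deta}. Each shifts $\cN$ by a fixed amount, so \eqref{eq:Bb2} follows too. Finally,
\[
[B_k,\cN]=c(\gamma_k)-c(\sigma_k)^*-2d(\eta_{\gamma_k})+2d(\eta_{\sigma_k})^*,
\]
and \eqref{eq:BN} follows from the same bounds and from $\cN\leq N$ on $\gH^N$.

\subsection{Computing $[\widetilde c(u),H]$}

The canonical commutation relations give
\begin{equation}\label{eq:comm1}
[a(u),\cH]=a(Du)+r(u),\qquad r(u)=\int u(x)r_x\,\dd x,\qquad r_x=\int v\,a_y^*a_xa_y\,\dd y-g\varphi(x)^2a_x .
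\end{equation}
In particular $[a_0^*,\cH]=-r(\varphi)^*$.

\begin{lemma}\label{lem:comm}
Let $u\in\gH_+\cap\Dom(D)$ be real, and write $\eta=\eta_u$, $\eta_x=\eta_u(x,\cdot)$. Then, on $\gH^N$,
\[
[\widetilde c(u),H]=c\big((D+K)u\big)+c(Ku)^*+\sum_{i=0}^4\cE_i(u),
\]
where
\begin{align*}
\cE_0(u)&=\ON(N^{-1/2}\|u\|_*),\qquad\cE_1(u)=-d(Q^{\otimes2}\xi_u),\qquad\cE_2(u)=d(v\Pi w\zeta_u),\\
\cE_3(u)&=N^{-1/2}\Big\{\big(r(\varphi)^*a_0^*+a_0^*r(\varphi)^*\big)A(\eta)-r(\varphi)^*a(u)\Big\},\\
\cE_4(u)&=N^{-1/2}a_0^*\iint v\,\big(u(x)q_y^*-2a_0^*a_y^*a(\eta_x)\big)\theta_{xy}\,\dd x\,\dd y .
\end{align*}
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_u$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
[\widetilde c(u),H]=N^{-1/2}a_0^*\Big([a(u),\cH]-a_0^*[A(\eta),\cH]\Big)+\cE_3(u).
\end{equation}

\noindent{\bf Step 1 (The linear term).}
In \eqref{eq:comm1} we insert $a_y^*=\varphi(y)a_0^*+q_y^*$. In the part containing $q_y^*$ we express $a_xa_y$ through \eqref{eq:theta}. This gives
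\begin{equation}\label{eq:step1}
[a(u),\cH]=a(Du)-a(g\varphi^2u)+a_0^*A(v\zeta)+N^{-1}a^*(QK_Nu)a_0^2+\iint v\,u(x)q_y^*\theta_{xy}.
\end{equation}

\noindent{\bf Step 2 (The pair term).}
From
\begin{equation}\label{eq:ccr}
[a_xa_y,A(\eta)^*]=2\eta(x,y)+2a^*(\eta_x)a_y+2a^*(\eta_y)a_x
\end{equation}
we obtain
\begin{equation}\label{eq:step2}
[A(\eta),\cH]=A\big((D_x+D_y+v)\eta\big)+2\int r_x\,a(\eta_x)\,\dd x .
\end{equation}
Since $Q$ commutes with $D$ and $v(f_N+w)=v$, the equation \eqref{eq:xi} gives
\begin{equation}\label{eq:cancel}
(D_x+D_y+v)\eta=v\zeta-\Pi vf_N\zeta+Q^{\otimes2}\xi_u-v\Pi w\zeta .
\end{equation}
Using \eqref{eq:theta} once more, we split $r_x=\int v\,a_y^*\theta_{xy}\,\dd y+r_x^0$, where
\begin{equation}\label{eq:r0}
r_x^0=\frac{a_0^2}N\int K_N(x,y)q_y^*\,\dd y-g\varphi(x)^2q_x+\Big((K_N\varphi)(x)\frac{a_0^*a_0}N-g\varphi(x)^3\Big)a_0 .
\end{equation}
By \eqref{eq:W}, the last bracket has $L^2$ norm in $x$ at most $C(\cN+1)/N$. Its contribution to $\int r_x^0a(\eta_x)\dd x$ is therefore of size $N^{-1/2}(\cN+1)^{3/2}\|\eta\|$. The first two terms of \eqref{eq:r0} contribute $N^{-1}a_0^2\,\dd\Gamma(QK_N\eta)-A((K\otimes1)\eta)$. Altogether,
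\begin{equation}\label{eq:r0eta}
\int r_x^0\,a(\eta_x)\,\dd x=\ON(\|\eta\|_{L^2})=\ON(N^{-1}\|\rho u\|).
\end{equation}

\noindent{\bf Step 3 (Cancellation).}
We insert \eqref{eq:step1} and \eqref{eq:step2}--\eqref{eq:r0eta} in \eqref{eq:leibniz}. The singular term $a_0^*A(v\zeta)$ cancels. The last two terms of \eqref{eq:cancel} give $\cE_1$ and $\cE_2$, the terms with $\theta_{xy}$ give $\cE_4$, and \eqref{eq:r0eta} goes into $\cE_0$. By \eqref{eq:APi}, what remains is
\[
\frac{a_0^*}{\sqrt N}\Big\{a(Du)-a(g\varphi^2u)+\frac{a_0^*a_0}N\,a\big((W*\varphi^2)u+QK_Nu\big)\Big\}+\frac{a_0^*a_0}N\,c(QK_Nu)^* .
\]
By \eqref{eq:W}, replacing $a_0^*a_0/N$ by $1$ and $W*\varphi^2$ by $g\varphi^2$ costs $\ON(N^{-1/2}\|\rho u\|)$. Replacing $QK_Nu$ by $Ku$ costs $\ON(\|(K_N-g\varphi^2)u\|)$. These errors go into $\cE_0$, and we are left with $c((D+K)u)+c(Ku)^*$.
\end{proof}

\subsection{Conclusion of Lemma \ref{lem:ladder}}

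\begin{proof}[Proof of \eqref{eq:main}]
We have $[\widetilde c(u)^*,H]=-[\widetilde c(u),H]^*$. So Lemma \ref{lem:comm} and \eqref{eq:BdG} give
\[
R_k=e_k\big(d(\eta_{\gamma_k})+d(\eta_{\sigma_k})^*\big)+\sum_{i=0}^4\big(\cE_i(\gamma_k)-\cE_i(\sigma_k)^*\big).
\]
We bound each contribution to $\sum_k|\langle\Phi_k,R_k\Psi\rangle|$ by the Cauchy--Schwarz inequality in $k$. Put
\[
\alpha^2=\sum_ke_k^2\|\Phi_k\|^2,\qquad\beta^2=\sum_k\|\Phi_k\|_{(1)}^2 .
\]

\medskip\noindent{\bf Estimating the first term, $\cE_0$ and $\cE_1$.}
Each of these contributes at most $CN^{-1/2}\alpha\|(\cN+1)\Psi\|$. For the first term this is \eqref{eq:deta}, and for $\cE_0$ it follows from \eqref{eq:sums}. For $\cE_1$ we use \eqref{eq:d} with the maps $h\mapsto Q^{\otimes2}\xi_{\gamma E^{-1}h}$ and $h\mapsto Q^{\otimes2}\xi_{\sigma E^{-1}h}$. By \eqref{eq:xi} and Lemma \ref{lem:coeff}, the operator norm of the former and the Hilbert--Schmidt norm of the latter are at most $C/N$.

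\medskip\noindent{\bf Estimating $\cE_2$.}
We have $\|A(vF)\Psi\|^2\leq2\|v^{1/2}F\|^2\langle\Psi,\cV\Psi\rangle$ and $\cV\leq2\cQ+CN$. Also $\|v^{1/2}\Pi w\zeta_u\|\leq CN^{-3/2}\|\rho u\|$ by \eqref{eq:vP} and \eqref{eq:eta}. Hence
\[
\|\cE_2(u)\Psi\|\leq CN^{-1/2}\|\rho u\|\,\|\Psi\|_{(1)} .
\]
By Lemma \ref{lem:coeff}, the terms $\cE_2(\gamma_k)$ contribute at most $CN^{-1/2}\alpha\|\Psi\|_{(1)}$, and the terms $\cE_2(\sigma_k)^*$ at most $CN^{-1/2}\beta\|\Psi\|$.

\medskip\noindent{\bf Estimating $\cE_3$.}
For a vector $\Xi$ with at most $N$ particles, $\iint v\,\|a_y\Xi\|^2\leq\|V\|_{L^1}\|\Xi\|^2$. By duality, $\|\iint v\,\varphi(x)a_y^*\theta_{xy}\Phi\|\leq C\|\Phi\|_{(1)}$. From \eqref{eq:r0} we see that $\|\int\varphi(x)r_x^0\,\Phi\|\leq C\|(\cN+1)^{1/2}\Phi\|$. Thus
\[
\|r(\varphi)\Phi\|\leq C\|\Phi\|_{(1)}\qquad\text{on }\gH^N\text{ and on }\gH^{N-1}.
\]
Since $a_0$ commutes with $\cN$ and $\theta_{xy}$, we also have $\|a_0\Phi\|_{(1)}\leq N^{1/2}\|\Phi\|_{(1)}$. Therefore
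\[
|\langle\Phi,\cE_3(u)\Psi\rangle|\leq CN^{-1/2}\|\Phi\|_{(1)}\big(\|a(u)\Psi\|+N^{1/2}\|A(\eta_u)\Psi\|\big).
\]
By \eqref{eq:bessel}, \eqref{eq:eta} and $\cN\leq N$, the bracket is at most $C\|u\|\|\Psi\|_{(1)}$, and its $\ell^2$ norm along $u=\gamma_k$ is at most $C\|\Psi\|_{(1)}$. The second fact applies to $\cE_3(\gamma_k)$. The first applies to $\cE_3(\sigma_k)^*$, with the roles of the two vectors exchanged, since $\sum_k\|\sigma_k\|^2\leq C$. Both contributions are at most $CN^{-1/2}\beta\|\Psi\|_{(1)}$.

\medskip\noindent{\bf Estimating $\cE_4$.}
Let $j\in\{1,2\}$ and $\Phi'=N^{-1/2}a_0\Phi$. By the definition of $m_u$,
\[
\big\|(\cN+1)^{(1-j)/2}\big(u(x)q_y-2a^*(\eta_x)a_ya_0\big)\Phi'\big\|\leq Cm_u(x)F_\Phi(y),
\]
where
\[
F_\Phi(y)=\|(\cN+1)^{(1-j)/2}q_y\Phi'\|+N^{-1/2}\|(\cN+1)^{1-j/2}a_y\Phi'\| .
\]
Define $I_\Phi=(v*F_\Phi^2)^{1/2}$ and $J_\Psi(x)=(\int v\,\|(\cN+1)^{(j-1)/2}\theta_{xy}\Psi\|^2\dd y)^{1/2}$. Then
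\[
\|I_\Phi\|_{L^2}\leq CN^{-1/2}\|(\cN+1)^{1-j/2}\Phi\|,\qquad\|J_\Psi\|_{L^2}\leq\|\Psi\|_{(j)},
\]
and the Cauchy--Schwarz inequality in $y$ gives
\[
|\langle\Phi,\cE_4(u)\Psi\rangle|\leq C\int m_u(x)I_\Phi(x)J_\Psi(x)\,\dd x .
\]
We sum over $k$ under the integral and use the pointwise bound in \eqref{eq:sums}. The choices $j=2$ and $j=1$ give, respectively,
\[
\sum_k|\langle\Phi_k,\cE_4(\gamma_k)\Psi\rangle|\leq CN^{-1/2}\alpha\|\Psi\|_{(2)},\qquad\sum_k|\langle\Psi,\cE_4(\sigma_k)\Phi_k\rangle|\leq CN^{-1/2}\beta\|\Psi\|_{(1)} .
\]
Since $\|\Psi\|\leq\|\Psi\|_{(1)}\leq\|\Psi\|_{(2)}$, the above bounds add up to \eqref{eq:main}.
\end{proof}

\section{Quantitative BEC}\label{sec:BEC}

Here is the first application of Lemma \ref{lem:ladder}.

\begin{lemma}[Rate of condensation]\label{lem:BEC}
On $\gH^N$ we have $\cN\leq C(H+M)$. Moreover,
\begin{equation}\label{eq:apriori}
\|\Psi\|_{(j)}\leq C\|(H+M)^{j/2}\Psi\|,\qquad j=1,2 .
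\end{equation}
\end{lemma}

\begin{proof}
Let $0<\delta<1$, to be fixed later. Constants $C$ do not depend on $\delta$, while the threshold for $N$ may. There is $C_\delta>0$ such that, for $N$ large,
\[
\cN\leq\delta N+C_\delta H .
\]
Otherwise we could find $N_i\to\infty$ and normalized states with $N_i\geq\langle\cN\rangle>\delta N_i+i\langle H\rangle$, contradicting \eqref{eq:BEC}.

Let $t=\min\{\delta,(2C_\delta)^{-1}\}$. Let $\psi$ be a normalized ground state of $H-t\cN$, with energy $-\kappa$. Then $0\leq\kappa\leq t\langle\psi,\cN\psi\rangle$. The operator $\widetilde H=H-t\cN+\kappa$ is non-negative and $\widetilde H\psi=0$. From $H\leq\widetilde H+t\cN$ we get $\cN\leq2\delta N+2C_\delta\widetilde H$, and then
\begin{equation}\label{eq:rough}
H+\fn^2\leq5\delta N+(1+4C_\delta)\widetilde H .
\end{equation}

\noindent{\bf Step 1 (Bounds on $\psi$).}
We have $H\psi=(t\cN-\kappa)\psi$, so $\langle\psi,H\psi\rangle\leq\langle\psi,\cN\psi\rangle\leq N$ and $\|H\psi\|\leq2\|\cN\psi\|$. By \eqref{eq:IMS} for $\widetilde H$ and by \eqref{eq:double},
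\[
\langle\fn\psi,\widetilde H\fn\psi\rangle\leq CN/M=CM^2\leq CM\|\fn\psi\|^2 .
\]
Testing \eqref{eq:rough} on $\fn\psi$ therefore gives $\|\fn^2\psi\|^2\leq6\delta N\|\fn\psi\|^2$ for $N$ large. By Lemma \ref{lem:defect},
\begin{equation}\label{eq:psi}
\|\psi\|_{(1)}\leq C\|\fn\psi\|,\qquad\|\psi\|_{(2)}\leq C\|\fn^2\psi\|\leq C\sqrt{\delta N}\,\|\fn\psi\| .
\end{equation}

\noindent{\bf Step 2 (Pull-through).}
Let $\Phi_k=(\widetilde H+e_k)^{-1}B_k\psi$. Then $e_k\|\Phi_k\|\leq\|B_k\psi\|$. By \eqref{eq:norm1} and \eqref{eq:rough}, also $\|\Phi_k\|_{(1)}\leq C\sqrt{\delta N}\|B_k\psi\|$ for $N$ large. Since $\widetilde H\psi=0$,
\[
\|B_k\psi\|^2=\langle\Phi_k,(\widetilde H+e_k)B_k\psi\rangle=-\langle\Phi_k,R_k\psi\rangle+t\langle\Phi_k,[B_k,\cN]\psi\rangle .
\]
The sum over $k$ is finite by \eqref{eq:Nb} and \eqref{eq:Bb1}. Estimating it with \eqref{eq:main}, \eqref{eq:BN} and \eqref{eq:psi}, we obtain $\sum_k\|B_k\psi\|^2\leq C\delta\|\fn\psi\|^2$. By \eqref{eq:Bb1} and \eqref{eq:psi}, the same bound holds with $b_k$ in place of $B_k$. Hence \eqref{eq:Nb} gives
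\[
\|\fn\psi\|^2\leq C\delta\|\fn\psi\|^2+CM .
\]
We now fix $\delta$ with $C\delta\leq1/2$. Then $\kappa\leq\|\fn\psi\|^2\leq CM$, and $\widetilde H\geq0$ yields $\cN\leq C(H+M)$.

\medskip\noindent{\bf Step 3 (Second moment).}
For $\Psi\in\Dom(H)$ we test the last inequality on $\fn\Psi$. By \eqref{eq:IMS} and \eqref{eq:double},
\[
\|\fn^2\Psi\|^2\leq C\langle\fn\Psi,(H+M)\fn\Psi\rangle\leq C\|\fn^2\Psi\|\,\|(H+M)\Psi\|+C\|(H+M)\Psi\|^2 .
\]
Thus $\|\fn^2\Psi\|\leq C\|(H+M)\Psi\|$, and \eqref{eq:apriori} follows from \eqref{eq:norm1} and \eqref{eq:norm2}.
\end{proof}

\section{Excitation spectrum}\label{sec:spec}

For $z\geq1$ let $G_z=(H+z)^{-1}$, extended by zero to $\cF_+$. Note that $M/\sqrt N=N^{-1/6}$.

\begin{lemma}[Pull-through formula]\label{lem:pull}
For $1\leq z\leq M$ and $\psi\in\Dom(\cN^{1/2})\subset\cF_+$,
\[
\Big(\sum_k\|(b_kG_z-G_{z+e_k}b_k)\psi\|^2\Big)^{1/2}\leq\frac{CN^{-1/6}}z\|\psi\| .
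\]
\end{lemma}

\begin{proof}
For $z'\geq z$ we have $\|G_{z'}\|\leq1/z$ and $\|(H+M)G_{z'}\|\leq M/z$. So \eqref{eq:apriori} gives
\begin{equation}\label{eq:G}
\|G_{z'}\Xi\|_{(j)}\leq CM^{j/2}z^{-1}\|\Xi\|,\qquad j=1,2 .
\end{equation}
For any vectors $\Xi_k\in\cF_+$,
\[
\langle\Xi_k,(B_kG_z-G_{z+e_k}B_k)\psi\rangle=-\langle G_{z+e_k}\Xi_k,R_kG_z\psi\rangle .
\]
We sum over $k$ and apply \eqref{eq:main}, \eqref{eq:G} and $e_k\|G_{z+e_k}\|\leq1$. By duality, this proves the lemma with $B_k$ in place of $b_k$. The two remaining terms, $(b_k-B_k)G_z\psi$ and $G_{z+e_k}(b_k-B_k)\psi$, obey the same bound by \eqref{eq:Bb1} and \eqref{eq:Bb2}, because $\|(\cN+1)G_{z'}\|\leq CM/z$ by \eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}

The operator $X_z=G_z-(\bH+z)^{-1}$ is compact and self-adjoint. Its range lies in $\Dom(\cN^{1/2})$, and $\|X_z\|\leq1/z$. The function
\[
\omega(z)=\max\Big\{M^{-1},\ \sup_{z'\geq z}\|X_{z'}\|\Big\}
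\]
is non-increasing and equals $M^{-1}$ for $z\geq M$. We abbreviate $\|b\psi\|^2=\sum_k\|b_k\psi\|^2$.

\medskip\noindent{\bf The ground state.}
Let $\Psi_0$ be a normalized ground state of $H$, so that $G_1\Psi_0=\Psi_0$. Lemma \ref{lem:pull} gives
\[
\|b\Psi_0\|\leq(1+e_1)^{-1}\|b\Psi_0\|+CN^{-1/6},
\]
hence $\|b\Psi_0\|\leq CN^{-1/6}$. By \eqref{eq:Nb}, the distance from $\Omega$ to the line $\mathbb C\Psi_0$ is at most $CN^{-1/6}$. The operator $G_z-1/z$ annihilates $\Psi_0$ and has norm at most $1/z$. Therefore
\begin{equation}\label{eq:vac}
\|X_z\Omega\|=\|(G_z-1/z)\Omega\|\leq CN^{-1/6}/z .
\end{equation}

\medskip\noindent{\bf The recursion.}
Let $1\leq z\leq M$, and choose a normalized $\psi\in\Dom(\cN^{1/2})$ with $X_z\psi=\pm\|X_z\|\psi$. Since $b_k(\bH+z)^{-1}=(\bH+z+e_k)^{-1}b_k$, we have
\[
b_kX_z\psi=X_{z+e_k}b_k\psi+(b_kG_z-G_{z+e_k}b_k)\psi .
\]
Taking $\ell^2$ norms and using Lemma \ref{lem:pull}, we get
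\[
\|X_z\|\,\|b\psi\|\leq\omega(z+e_1)\|b\psi\|+CN^{-1/6}/z .
\]
If $\|b\psi\|\geq1/2$, we divide by $\|b\psi\|$. Otherwise $|\langle\Omega,\psi\rangle|\geq1/2$ by \eqref{eq:Nb}, so $\|X_z\|\leq2|\langle X_z\Omega,\psi\rangle|$ and \eqref{eq:vac} applies. In both cases $\|X_z\|\leq\omega(z+e_1)+CN^{-1/6}/z$. The right side is non-increasing in $z$ and at least $M^{-1}$. Hence
\[
\omega(z)\leq\omega(z+e_1)+CN^{-1/6}/z,\qquad1\leq z\leq M .
\]
Iterating from $z=1$ in steps of size $e_1$, we conclude that
\[
\|X_1\|\leq\omega(1)\leq\frac1M+CN^{-1/6}\sum_{0\leq i\leq M/e_1}\frac1{1+ie_1}\leq CN^{-1/6}\log N .
\]
This proves Theorem \ref{thm:res}. \qed

\subsection{Conclusion of Theorem \ref{thm:main}}

In decreasing order, the positive eigenvalues of the compact operators $G_1$ and $(\bH+1)^{-1}$ are $(\lambda_L(H)+1)^{-1}$ and $(\nu_L+1)^{-1}$. Theorem \ref{thm:res} and the min-max principle give
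\[
\Big|\frac1{\lambda_L(H)+1}-\frac1{\nu_L+1}\Big|\leq CN^{-1/6}\log N\qquad\text{for all }L\geq1 .
\]
Suppose that $\min\{\lambda_L(H),\nu_L\}\leq\Lambda$ with $1\leq\Lambda\leq N^{1/7}$. Then one of the two fractions is at least $1/(2\Lambda)$, while the right side is at most $1/(4\Lambda)$ for $N$ large. So both denominators are at most $4\Lambda$. Multiplying by their product, we obtain
\[
|\lambda_L(H)-\nu_L|\leq C\Lambda^2N^{-1/6}\log N .
\]
For $\Lambda\leq N^{1/16}$ the right side is at most $C\Lambda N^{-5/48}\log N\leq C\Lambda N^{-1/16}$. \qed

\end{document}
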